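\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\FIN}{\mathrm{FIN}}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\FU}{FU}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title[Products of Ramsey spaces]{Products of Ramsey spaces and incomparability of Hindman and Ramsey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 54A20, 54B10, 03E17. Secondary: 03E05, 05D10.}

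\keywords{Ramsey space, Hindman space, sequentially compact space, distributivity number, Kat\v{e}tov order, canonical partition theorems, almost disjoint family}

\begin{abstract}
A Hausdorff space $Y$ is called
\begin{itemize}
\item \emph{$r$-Ramsey} if every function from the $r$-element sets of natural numbers into $Y$ converges on the $r$-element subsets of some infinite set,
\item \emph{Hindman} if every sequence in $Y$ is IP-convergent on the finite sums of some infinite set.
\end{itemize}
We prove a conjecture of Kubi\'{s} and Szeptycki: for every $r\geq 2$, the least number of $r$-Ramsey spaces whose product is not $r$-Ramsey is the distributivity number $\hh$. We also construct, in ZFC, a compact $2$-Ramsey space which is not Hindman and a compact Hindman space which is not $2$-Ramsey.
\end{abstract}

\maketitle

\section{Introduction}

Ramsey's theorem and Hindman's theorem each give rise to a strengthening of sequential compactness. The first was introduced by Boja\'{n}czyk, Kopczy\'{n}ski and Toru\'{n}czyk \cite{BKT} and by Kubi\'{s} and Szeptycki \cite{KS}, and was developed in \cite{CGL,Barriers}. The second is due to Kojman \cite{Kojman}. This paper deals with products of such spaces and with the relation between the two notions.

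We denote by $[M]^r$ the family of $r$-element subsets of a set $M\subseteq\omega$, and by $\FS(M)$ the set of sums of its nonempty finite subsets. A Hausdorff space $Y$ is
\begin{itemize}
\item \emph{$r$-Ramsey} (or \emph{$r$-sequentially compact}) if for every $f:[\omega]^r\to Y$ there are an infinite $M\subseteq\omega$ and $y\in Y$ such that every neighborhood of $y$ contains $f[[M\setminus n]^r]$ for some $n\in\omega$,
\item \emph{Ramsey} if it is $2$-Ramsey,
\item \emph{Hindman} if for every $f:\omega\to Y$ there are an infinite $M\subseteq\omega$ and $y\in Y$ such that every neighborhood of $y$ contains $f[\FS(M\setminus n)]$ for some $n\in\omega$.
\end{itemize}
The bounding, splitting and distributivity numbers are denoted by $\bb$, $\mathfrak{s}$ and $\hh$ (see \cite{Blass}).

Let $\mu_r$ be the least size of a family of $r$-Ramsey spaces whose product is not $r$-Ramsey. The $1$-Ramsey spaces are the sequentially compact ones, and Simon \cite{Simon} proved that $\mu_1=\hh$. For $r\geq2$, Kubi\'{s} and Szeptycki \cite{KS} obtained the bounds
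$$\hh\leq\mu_r\leq\min\{\bb,\mathfrak{s}\},$$
which are consistently different \cite{Shelah84}. They observed that Simon's examples cannot be used here, because the compact space associated with a maximal almost disjoint family is never Ramsey. They asked for the value of $\mu_r$ and conjectured that it is $\hh$ \cite[Section~5]{KS}.

Filip\'{o}w, Kowitz and Kwela \cite{FKK} proved that the ideals associated with the theorems of Ramsey and Hindman are incomparable in the Kat\v{e}tov order. Under the continuum hypothesis, they obtained from this a Ramsey space which is not Hindman and a Hindman space which is not Ramsey \cite[Corollary~14.9]{Unified}.

We confirm the conjecture and we separate the two classes by compact spaces, with no axioms beyond ZFC.

\begin{theorem}\
\label{thm:main}
\begin{enumerate}
\item $\mu_r=\hh$ for every $r\geq2$, and this is witnessed by compact spaces.
\item There is a compact Ramsey space which is not Hindman.
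\item There is a compact Hindman space which is not Ramsey.
\end{enumerate}
\end{theorem}

A space is \emph{differentially compact} if it satisfies the definition of a Ramsey space for all functions $f(\{i,j\})$ which depend only on $|i-j|$. Shi \cite[Question~4.2.2]{Shi} asked whether such spaces must be Hindman. The answer was shown to be negative under the continuum hypothesis in \cite{Unified}, and item (2) gives this answer in ZFC.

Our starting point is the method by which \cite[Theorems~5.1 and~6.1]{FKK} show that the summable ideal is below neither the Hindman nor the Ramsey ideal: put a given function into a canonical form, and then thin out the generators until the range becomes small. In Section~\ref{sec:P} we apply it to P-ideals arising from chains of sets, and in Section~\ref{sec:scale} to an unbounded scale. In Section~\ref{sec:refinement} we use the outcome to build almost disjoint families. There we borrow from Balcar and Vojt\'{a}\v{s} \cite{BV} and Balcar, Do\v{c}k\'{a}lkov\'{a} and Simon \cite{BDS} the idea of splitting a set repeatedly along a scale in order to find continuum many disjoint places in it. The three items of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:product}, \ref{sec:RnotH} and~\ref{sec:HnotR}.

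The spaces in item (1) depend on $r$, so our proof does not answer the following.

\begin{question}
Is there a family of $\hh$ spaces, each of them $r$-Ramsey for all $r$, whose product is not Ramsey?
\end{question}

\section{Preliminaries}

Let $\FIN$ be the family of nonempty finite subsets of $\omega$. For $s,t\in\FIN$, the notation $s<t$ means $\max s<\min t$. A \emph{block sequence} is a sequence $X=(x_n)_{n\in\omega}$ in $\FIN$ with $x_0<x_1<\dots$, and $\FU(X)$ is the family of all nonempty finite unions of its terms.

The following terminology lets us treat both kinds of spaces together. A \emph{system of type $r$} is a family $[M]^r$ with $M\subseteq\omega$ infinite; its \emph{generators} are the singletons of elements of $M$, in increasing order. A \emph{system of type $\FU$} is a family $\FU(X)$ with $X$ a block sequence; its generators are the terms of $X$. A \emph{subsystem} of a system $S$ is a system of the same type contained in $S$. Every subsequence of the generators gives a subsystem. In particular, the \emph{tails} $\{s\in S:\min s\geq n\}$ are subsystems.

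A property holds \emph{eventually} on $S$ if it holds on some tail of $S$. It then holds eventually on every subsystem of $S$. A function on $S$ \emph{decides} a set $Z$ if its values are eventually inside $Z$ or eventually outside $Z$. It \emph{converges} to $y$ if it is eventually inside every neighborhood of $y$.

\begin{proposition}
\label{prop:systems}
Let $S$ be a system and $f:S\to Y$.
\begin{enumerate}
\item Every finite coloring of $S$ is constant on a subsystem.
\item If $S_0\supseteq S_1\supseteq\dots$ are subsystems of $S$, then there is a subsystem $S'$ of $S_0$ such that every $S_n$ contains a tail of $S'$.
\item Given countably many subsets of $Y$, there is a subsystem on which $f$ decides all of them.
\item If $f$ is constant on no subsystem, then on some subsystem $f$ is eventually outside every finite set.
\end{enumerate}
\end{proposition}

\begin{proof}
Item (1) consists of the theorems of Ramsey and Hindman \cite{Hindman}. For (2), choose a generator $x_n$ of $S_n$ so that $x_0<x_1<\dots$. Item (3) follows from (1) and (2), and (4) is (3) applied to the singletons of values of $f$.
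\end{proof}

Clearly, $Y$ is $r$-Ramsey if and only if every function from a system of type $r$ into $Y$ converges on a subsystem. Hindman spaces are characterized in the same way by systems of type $\FU$ (cf.~\cite[Lemma~7]{Kojman}). Indeed, every such system is a copy of $\FIN$. If we identify $s\in\FIN$ with $\sum_{i\in s}2^i$, then $\FU(X)$ becomes a set of finite sums. Conversely, any $2^k$ integers have a nonempty subset with sum divisible by $2^k$. So every infinite $M$ has finite subsets $M_0<M_1<\dots$ whose sums form a block sequence $X$, and then each $\FS(M\setminus n)$ contains a tail of $\FU(X)$.

Let $\cA$ be an almost disjoint family of infinite subsets of a countable set $D$. We write $\Phi(\cA)=D\cup\cA\cup\{\infty\}$ for the one-point compactification of its Mr\'{o}wka space. This is a compact Hausdorff space whose topology is generated by the sets $\{d\}$ for $d\in D$, the sets $\hat a=a\cup\{a\}$ for $a\in\cA$, and their complements. Call a function $f:S\to D$ \emph{$\cA$-tame} if there is a subsystem on which either $f$ is constant, or $f$ is eventually outside $a$ for all but countably many $a\in\cA$.

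\begin{lemma}
\label{lem:tame}
If every function from a system of type $r$ (of type $\FU$, resp.) into $D$ is $\cA$-tame, then $\Phi(\cA)$ is $r$-Ramsey (Hindman, resp.).
\end{lemma}

\begin{proof}
Let $f:S\to\Phi(\cA)$. We may assume that $f$ is constant on no subsystem, and that its range is contained in $D$ or in $\cA\cup\{\infty\}$. In both cases there is a subsystem on which $f$ is eventually outside all but countably many sets $\hat a$. By Proposition~\ref{prop:systems}(3), on a further subsystem $f$ decides all sets $\hat a$ and $\{d\}$. By compactness, it converges there.
\end{proof}

We will use the facts that $\bb$ is regular and $\omega_1\leq\hh\leq\bb$, as well as two classical theorems.

\begin{theorem}[{\cite{BPS}, see also \cite[Section~6]{Blass}}]
\label{thm:tree}
There is a family $\cT$ of infinite subsets of $\omega$ such that $(\cT,\supseteq^*)$ is a tree of height $\hh$ with root $\omega$, every other level is a maximal almost disjoint family, and every infinite subset of $\omega$ contains a member of $\cT$.
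\end{theorem}

We fix such a family $\cT$ and denote its levels by $\cT_\xi$. If $A,B\in\cT$, then $B\cap A$ is finite, or $B\subseteq^*A$, or $B$ is one of the fewer than $\hh$ predecessors of $A$.

\begin{theorem}[{\cite[Chapter~III]{Shelah94}}]
\label{thm:guess}
Let $\kappa\geq\omega_2$ be regular. One can assign to each $\delta<\kappa$ of cofinality $\omega$ a strictly increasing sequence $(\delta_m)_{m\in\omega}$ cofinal in $\delta$, so that every club in $\kappa$ contains all terms of one of these sequences.
\end{theorem}

\section{Tall P-ideals are not below Hindman and Ramsey ideals}
\label{sec:P}

In this section ideals contain all finite sets and may be improper. An ideal is \emph{tall} if every infinite set has an infinite subset in it. It is a \emph{P-ideal} if any countably many of its members are almost contained in a single member. The next proof is the argument of \cite[Theorems~5.1 and~6.1]{FKK}, with the P-ideal property in place of the estimates of series.

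\begin{lemma}
\label{lem:P}
If $\cJ$ is a tall P-ideal on a countable set $R$, $S$ is a system and $f:S\to R$, then $f[S']\in\cJ$ for some subsystem $S'$.
\end{lemma}

\begin{proof}
We first reduce to the situation where, for the generators $x_n$ of $S$,
\begin{equation}
\label{eq:injective}
\text{the sequence $(f(t\cup x_n):x_n>t)$ is one-to-one for every stem $t$.}
\end{equation}
Here a \emph{stem} is a member of $S$ with its last generator removed. It may be empty, in which case the condition $x_n>t$ is void.

\emph{Type $r$.} By the Canonical Ramsey Theorem \cite{ER}, we may assume that there is $E\subseteq\{1,\dots,r\}$ such that $f(s)=f(s')$ if and only if $s$ and $s'$ have the same $i$th element for all $i\in E$. If $E=\emptyset$, we are done. Otherwise we can regard $f$ as a function of the first $\max E$ elements, and then \eqref{eq:injective} holds.

\emph{Type $\FU$.} By the Canonical Hindman Theorem \cite{Taylor}, we may assume that $f$ is constant or that $f(s)$ is a one-to-one function of $\min s$, of $\max s$, of $(\min s,\max s)$ or of $s$. The constant case is trivial. In the case of $\min s$, it suffices to take a subsequence of the generators whose image is in $\cJ$. In the last three cases \eqref{eq:injective} holds.

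Assume \eqref{eq:injective}. There are countably many stems, so tallness and diagonalization give an infinite $N\subseteq\omega$ such that $Z_t=\{f(t\cup x_n):n\in N,\ x_n>t\}\in\cJ$ for every stem $t$. Let $Z\in\cJ$ almost contain each $Z_t$. By \eqref{eq:injective}, we can choose $n_0<n_1<\dots$ in $N$ so that $f(t\cup x_{n_k})\in Z$ for each of the finitely many stems $t$ built from $x_{n_0},\dots,x_{n_{k-1}}$. The subsystem generated by $(x_{n_k})$ is mapped into $Z$.
\end{proof}

For systems of type $r$, the next proposition also follows from the theorem of \cite{KS} on spaces of character less than $\bb$.

\begin{proposition}
\label{prop:chain}
Let $\gamma<\bb$ and let $(R_\beta)_{\beta\leq\gamma}$ be a $\subseteq^*$-increasing sequence of subsets of a countable set. For every system $S$ and $f:S\to R_\gamma$ there are a subsystem and $\beta\leq\gamma$ such that, on this subsystem, $f$ takes values in $R_\beta$ and is eventually outside $R_\xi$ for every $\xi<\beta$.
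\end{proposition}

\begin{proof}
Let $\beta$ be least such that some subsystem is mapped into $R_\beta$, and pass to this subsystem. If $f$ is constant on a further subsystem, we are done. So we may assume that $f$ is eventually outside every finite set.

If $\beta$ has a countable cofinal subset, take a subsystem on which $f$ decides $R_\xi$ for all $\xi$ in that subset. By the minimality of $\beta$, the function $f$ is eventually outside these sets, and hence eventually outside every $R_\xi$ with $\xi<\beta$.

If $\beta$ has uncountable cofinality, let
$$\cJ_0=\{Z:\exists\xi<\beta\ (Z\subseteq^*R_\xi)\},\qquad \cJ_1=\{Z:\forall\xi<\beta\ (Z\cap R_\xi\text{ is finite})\}.$$
Then $\cJ_0$ is a P-ideal. To see that $\cJ_1$ is a P-ideal, identify the underlying set with $\omega$ and take $Z_n\in\cJ_1$ for $n\in\omega$. Since $\beta<\bb$, there is $h\in\omega^\omega$ such that for each $\xi<\beta$ we have $Z_n\cap R_\xi\subseteq h(n)$ for almost all $n$. Then $\bigcup_n(Z_n\setminus h(n))\in\cJ_1$.

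Consequently, $\{Z_0\cup Z_1:Z_0\in\cJ_0,\ Z_1\in\cJ_1\}$ is a P-ideal, and it is clearly tall. By Lemma~\ref{lem:P} and Proposition~\ref{prop:systems}(1), some subsystem has its image in $\cJ_0$ or in $\cJ_1$. The first option would give a tail mapped into some $R_\xi$ with $\xi<\beta$, which is impossible. The second gives the required subsystem.
\end{proof}

\section{Functions with poor range miss all but one level of a scale}
\label{sec:scale}

For $g\in\omega^\omega$, a \emph{$g$-gap} of $s\in\FIN$ is a pair $i<j$ of consecutive elements of $s$ with $j>g(i)$. Let $1\leq k\leq\omega$. A set $W\subseteq\FIN$ is \emph{$k$-rich} if for all $g\in\omega^\omega$, $n\in\omega$ and finite $l\leq k$ there is $s\in W$ which has at least $l$ $g$-gaps and satisfies $\min s\geq n$. For $r\geq2$, a subset of $[\omega]^r$ is \emph{rich} if it is $(r-1)$-rich, and \emph{poor} otherwise. (The poor sets form a copy of the Fubini power $\mathrm{Fin}^r$.)

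A family $\cK$ of finite subsets of $\omega$ is \emph{compact} if it is closed in $2^\omega$. An example is the family of sets with at most $r$ elements. We need a canonical form for functions into compact families. For type $r$ it is a familiar $\Delta$-system argument.

\begin{lemma}
\label{lem:blocks}
Let $\cK$ be compact, $S$ be a system and $f:S\to\cK\setminus\{\emptyset\}$. Suppose that $\min f(s)$ is constant on no subsystem. Then there are a subsystem with generators $x_n$, finite intervals $I_0<I_1<\dots$ and sets $F_n\subseteq I_n$ such that every member $s=x_{n_1}\cup\dots\cup x_{n_l}$ of this subsystem, where $n_1<\dots<n_l$, satisfies:
\begin{enumerate}
\item $f(s)\subseteq I_{n_1}\cup\dots\cup I_{n_l}$,
\item $f(s)\subseteq I_{n_1}\cup I_{n_l}$ if $S$ has type $\FU$,
\item $f(s)\cap I_{n_1}=F_{n_1}$ if $l\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:systems}(4), we may assume that $\min f(s)$ eventually exceeds every number. All limits below are taken in $\cK$. We will choose $x_0<x_1<\dots$ together with numbers $0=q_0<q_1<\dots$, and put $I_n=[q_n,q_{n+1})$.

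\emph{Type $r$.} Let $S=[M]^r$ and let $p$ be a nonprincipal ultrafilter on the set of generators. For $t\subseteq M$ put $F(t)=f(t)$ if $|t|=r$, and $F(t)=p\text{-}\lim_xF(t\cup x)$ if $|t|<r$. Then $F(\emptyset)=\emptyset$. Choose $x_n$ so that
$$F(t\cup x_n)\cap[0,q_n)=F(t)$$
for every union $t$ of fewer than $r$ earlier generators, including $t=\emptyset$. Then choose $q_{n+1}$ above all values of $F$ at unions of at most $r$ of $x_0,\dots,x_n$. Items (1) and (3) hold with $F_n=F(x_n)$.

\emph{Type $\FU$.} The tails of $S$ are subsemigroups of $(\FIN,\cup)$, so there is an idempotent ultrafilter $p$ containing all of them. Recall that for $A\in p$ the set
$$A^\star=\{t\in A:t\cup x\in A\text{ for $p$-almost all }x\}$$
belongs to $p$, and that if $t\in A^\star$, then $t\cup x\in A^\star$ for $p$-almost all $x$ \cite[Lemma~4.14]{HS}.

For $t\in S\cup\{\emptyset\}$ put $F(t)=p\text{-}\lim_xf(t\cup x)$. Then $F(\emptyset)=\emptyset$ and, as $p$ is idempotent, $F(t)=p\text{-}\lim_xF(t\cup x)$. We claim that
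$$B=\{t\in S:F(t\cup x)=F(t)\text{ for $p$-almost all }x\}\in p.$$
Otherwise, for every $t\in(S\setminus B)^\star$ there is $x$ such that $t\cup x\in(S\setminus B)^\star$ and $F(t\cup x)$ is a proper end-extension of $F(t)$. Iterating this gives a sequence in $\cK$ which converges to an infinite set, a contradiction.

Now choose $x_n\in B^\star$ so that $f(x_n)$ and $F(x_n)$ are disjoint from $[0,q_n)$ and
$$t\cup x_n\in B^\star,\qquad F(t\cup x_n)=F(t),\qquad f(t\cup x_n)\cap[0,q_n)=F(t)$$
for every nonempty union $t$ of earlier generators. Each of these finitely many requirements is met by $p$-almost all $x_n$. Then choose $q_{n+1}$ above all values of $f$ and $F$ at unions of $x_0,\dots,x_n$. Items (1)--(3) hold with $F_n=F(x_n)$.
\end{proof}

The conclusion of Lemma~\ref{lem:blocks} is preserved when we pass to a subsequence of the triples $(x_n,I_n,F_n)$. We will do this without changing the notation.

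Fix a \emph{scale}, that is, a $\leq^*$-increasing unbounded sequence $(g_\alpha)_{\alpha<\bb}$ of strictly increasing functions in $\omega^\omega$. For $s\in\FIN$, let $\gap_\alpha(s)$ be the number of $g_\alpha$-gaps of $s$. Call $s$ \emph{$\alpha$-narrow} if $\max s\leq g_\alpha(\min s)$. The following three facts will be used repeatedly.
\begin{itemize}
\item[(S1)] If $s$ is $\alpha$-narrow, then $\gap_\alpha(s)=0$.
\item[(S2)] Let $\alpha<\beta$. Whenever $\min s$ is large enough, $\gap_\beta(s)\leq\gap_\alpha(s)$, and $s$ is $\beta$-narrow if it is $\alpha$-narrow. In particular, only finitely many $\alpha$-narrow sets are not $\beta$-narrow.
\item[(S3)] If $\min s_n\to\infty$, then for some $\alpha$ infinitely many $s_n$ are $\alpha$-narrow.
\end{itemize}
For (S3), let $h(i)=\max s_n$, where $n$ is least with $\min s_n\geq i$, and take $\alpha$ with $g_\alpha\not\leq^*h$.

For a nonzero limit ordinal $\delta<\bb$ and $1\leq k\leq\omega$, let $\cF^k_\delta$ be the (possibly improper) filter on $\FIN$ generated by the sets
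$$N_\delta(\xi,l,n)=\{s\in\FIN:s\text{ is $\delta$-narrow},\ \gap_\xi(s)\geq l,\ \min s\geq n\},$$
where $\xi<\delta$, $n\in\omega$ and $l\leq k$ is finite. By (S2), these sets form a base of $\cF^k_\delta$. A set is \emph{positive} for a filter if it meets all its members. A function on a system \emph{misses} a filter if it is eventually outside one of its members.

\begin{proposition}
\label{prop:levels}
Let $1\leq k\leq\omega$.
\begin{enumerate}
\item If $\delta<\delta'$, then some member of $\cF^k_\delta$ is disjoint from some member of $\cF^k_{\delta'}$.
\item If $W$ is $k$-rich, then $W$ is positive for $\cF^k_\delta$ for all $\delta$ in a club of $\bb$.
\item Let $\cK$ be compact, $S$ be a system and $f:S\to\cK\setminus\{\emptyset\}$. If $k=\omega$ or $f[S]$ is not $k$-rich, then there is a subsystem on which $f$ misses $\cF^k_\delta$ for all $\delta$ with at most one exception.
\end{enumerate}
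\end{proposition}

\begin{proof}
(1): By (S1), the sets $N_\delta(0,0,0)$ and $N_{\delta'}(\delta,1,0)$ are disjoint.

(2): For $\xi<\bb$ and finite $l\leq k$, choose $s_n\in W$ with $\min s_n\geq n$ and $\gap_\xi(s_n)\geq l$. By (S3), there is $\eta(\xi,l)<\bb$ such that infinitely many $s_n$ are $\eta(\xi,l)$-narrow. By (S2), every nonzero limit ordinal closed under $\eta$ is as required.

(3): If $\min f(s)$ is constant on a subsystem, then $f$ misses all the filters there. Otherwise apply Lemma~\ref{lem:blocks}. By (S3), we may assume that all the intervals $I_n$ are $\gamma$-narrow for a single $\gamma<\bb$. Then every $g_\gamma$-gap of $f(s)$ joins two different intervals. We claim that, after thinning out, there is a finite $l\leq k$ with
\begin{equation}
\label{eq:few}
\gap_\gamma(f(s))<l\quad\text{for all $s$ in the subsystem.}
\end{equation}
For $k=\omega$ this holds because $f(s)$ meets at most $r$ intervals in type $r$, and at most two in type $\FU$. For finite $k$, take an increasing $g$ and $n\in\omega$ such that no value of $f$ with minimum at least $n$ has $k$ or more $g$-gaps. Thin out so that $\min I_0\geq n$ and $\min I_{m+1}>g(\max I_m)$ for all $m$. Now every $g_\gamma$-gap of $f(s)$ is a $g$-gap, so \eqref{eq:few} holds with $l=k$.

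By Proposition~\ref{prop:systems}(1), we may assume that one of the following cases holds.

\emph{Case 1. No value of $f$ is $\gamma$-narrow.} If $\delta\leq\gamma$, then $f(s)$ is eventually not $\delta$-narrow, by (S2). If $\delta>\gamma$, then $f$ avoids $N_\delta(\gamma,l,0)$, by \eqref{eq:few}. So $f$ misses every $\cF^k_\delta$.

\emph{Case 2. All values of $f$ are $\gamma$-narrow.} Apply Proposition~\ref{prop:chain} to the families $R_\xi$ of $\xi$-narrow sets, for $\xi\leq\gamma$, obtaining a subsystem and an ordinal $\beta$. If $\delta<\beta$, then $f(s)$ is eventually not $\delta$-narrow. If $\delta>\beta$, then $f$ avoids $N_\delta(\beta,1,0)$, by (S1). So $f$ misses $\cF^k_\delta$ for all $\delta\neq\beta$.
\end{proof}

\section{Rich sets have almost disjoint refinements}
\label{sec:refinement}

In this section $r\geq2$ is fixed. Proposition~\ref{prop:levels} gives only $\bb$ disjoint places in each rich set, and we need $\cc$ of them.

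\begin{lemma}
\label{lem:places}
There are a set $\Lambda$ and, for each $\lambda\in\Lambda$, a decreasing sequence of sets $L^\lambda_n\subseteq[\omega\setminus n]^r$ such that:
\begin{itemize}
\item[(a)] if $\lambda\neq\lambda'$, then $L^\lambda_n\cap L^{\lambda'}_n=\emptyset$ for some $n$;
\item[(b)] if $W\subseteq[\omega]^r$ is rich, then there are at least $\cc$ many $\lambda$ such that $W$ meets every $L^\lambda_n$;
\item[(c)] if $S$ is a system of any type and $f:S\to[\omega]^r$ has poor range, then there is a subsystem on which, for all $\lambda$ with at most one exception, $f$ is eventually outside some $L^\lambda_n$.
\end{itemize}
\end{lemma}

\begin{proof}
The construction depends on the value of $\bb$.

\smallskip
\emph{Case 1. $\bb>\omega_1$.} Take the sequences $(\delta_m)$ given by Theorem~\ref{thm:guess} for $\kappa=\bb$. Enumerate $2^{<\omega}$ as $(\sigma_m)_{m\in\omega}$ so that $\sigma_m$ has length at most $m$. For $\delta<\bb$ of cofinality $\omega$ and $s\in[\omega]^r$, let $m_\delta(s)$ be the least $m$ such that $m=\min s$ or $\gap_{\delta_m}(s)<r-1$. Let $\Lambda$ consist of the pairs $(\delta,z)$ with $\delta$ as above and $z\in2^\omega$, and put
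$$L^{\delta,z}_n=\{s\in[\omega]^r:s\text{ is $\delta$-narrow and }z\restriction n\subseteq\sigma_{m_\delta(s)}\}.$$
If $s\in L^{\delta,z}_n$, then $m_\delta(s)\geq n$, so $\min s\geq n$ and $\gap_{\delta_m}(s)=r-1$ for all $m<n$. By (S2), it follows that
\begin{equation}
\label{eq:finer}
\text{every member of $\cF^{r-1}_\delta$ contains $L^{\delta,z}_n$ for all large $n$.}
\end{equation}

(a): For pairs with the same $\delta$ this is clear. For the other pairs use \eqref{eq:finer} and Proposition~\ref{prop:levels}(1).

(b): Let $C$ be the club given for $W$ by Proposition~\ref{prop:levels}(2), and take $\delta$ with all $\delta_m$ in $C$. For each $m\geq1$ there are $\delta_m$-narrow sets $s\in W$ with $\gap_{\delta_{m-1}}(s)=r-1$ and with $\min s$ arbitrarily large. By (S1) and (S2), if $\min s$ is large enough, then such an $s$ is $\delta$-narrow and $m_\delta(s)=m$. Hence $W$ meets $L^{\delta,z}_n$ for all $z$ and $n$.

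(c): By Proposition~\ref{prop:levels}(3) and \eqref{eq:finer}, after passing to a subsystem we only have to deal with a single $\delta$. For this $\delta$ there are only countably many different sets $L^{\delta,z}_n$, so we may assume that $f$ decides them all. By (a), there is at most one $z$ such that $f$ is eventually inside every $L^{\delta,z}_n$.

\smallskip
\emph{Case 2. $\bb=\omega_1$.} Let $\Omega$ be the set of nonzero countable limit ordinals. For $\delta\in\Omega$, let $(\delta_m)_{m\in\omega}$ now be a one-to-one enumeration of all ordinals below $\delta$. We use two values of $k$: for $k=r-1$ put $k_m=r-1$, and for $k=\omega$ put $k_m=m+1$.

Define $\pi^k_\delta:\FIN\to\FIN$ as follows. If $s$ is not $\delta$-narrow, then $\pi^k_\delta(s)=\{0\}$. Otherwise, let $E(s)=\{m<\min s:\gap_{\delta_m}(s)<k_m\}$ and
$$\pi^k_\delta(s)=\{m\in E(s):\delta_m<\delta_j\text{ for all $j\in E(s)$ with $j<m$}\}\cup\{\min s\}.$$
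These maps have the following properties.
\begin{itemize}
\item[(i)] $\min\pi^k_\delta(s)\leq\min s$, and the range of $\pi^k_\delta$ is contained in a compact family.
\item[(ii)] The sets $\{s:\min\pi^k_\delta(s)\geq n\}$, for $n\geq1$, form a base of $\cF^k_\delta$.
\item[(iii)] If $W$ is $k$-rich, then $\pi^k_\delta[W]$ is $\omega$-rich for all $\delta$ in a club.
\end{itemize}

The inequality in (i) is obvious. The map $m\mapsto\delta_m$ is decreasing on each value of $\pi^k_\delta$ with its last element removed. So it would be decreasing on any infinite set in the closure of the range, and therefore this closure consists of finite sets.

For (ii), note that the set in question equals $\bigcap_{m<n}N_\delta(\delta_m,k_m,n)$, so it belongs to $\cF^k_\delta$. Given $\xi<\delta$ and a finite $l\leq k$, there is $m$ with $\delta_m\geq\xi$ and $k_m\geq l$, since $\delta$ is a limit ordinal. By (S2), each $N_\delta(\xi,l,n')$ then contains the above intersection for large $n$.

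For (iii), let $C\subseteq\Omega$ be the club given for $W$ by Proposition~\ref{prop:levels}(2). Put $C_0=C$ and let $C_{j+1}$ be the set of limit points of $C_j$ in $\omega_1$. We show that every $\delta\in\bigcap_jC_j$ is as required. For $\alpha\leq\delta$ define
$$w(\alpha)=\{m:\alpha\leq\delta_m,\text{ and }\delta_m<\delta_j\text{ for all $j<m$ with }\alpha\leq\delta_j\}.$$
Then $w(\delta)=\emptyset$, while for $\alpha<\delta$ the set $w(\alpha)$ has a largest element, namely the $m$ with $\delta_m=\alpha$. Thus $w$ is one-to-one and its values are finite. It is also continuous as a map from $\delta+1$ into $2^\omega$, because each condition $\alpha\leq\delta_j$ is clopen.

If $\alpha\in C\cap\delta$, then $w(\alpha)$ lies in the closure of $\pi^k_\delta[W]$. Indeed, $\cF^k_\alpha$ is countably generated, so there are $s_n\in W$ such that every member of $\cF^k_\alpha$ contains almost all $s_n$. For fixed $m$ and large $n$, the set $s_n$ is $\delta$-narrow, and $m\in E(s_n)$ if and only if $\alpha\leq\delta_m$. Hence $\pi^k_\delta(s_n)\to w(\alpha)$.

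Now fix $g\in\omega^\omega$ and $n,l\in\omega$. Choose $\delta=\alpha_0>\alpha_1>\dots>\alpha_{l+1}$ with $\alpha_j\in C_{l+1-j}$. Since $w$ is continuous and one-to-one, we can take $\alpha_{j+1}$ so close to $\alpha_j$ that $w(\alpha_{j+1})$ is a proper end-extension of $w(\alpha_j)$ whose first new element exceeds $n$ and, if $j\geq1$, also exceeds $g(\max w(\alpha_j))$. Then $w(\alpha_{l+1})$ has minimum above $n$ and at least $l$ $g$-gaps. By the previous paragraph, it is an initial segment of a member of $\pi^k_\delta[W]$. This proves (iii).

Put $\Lambda=\Omega^\omega$. For $z\in\Lambda$ define maps on $[\omega]^r$ by
$$\Pi^z_0=\mathrm{id},\qquad\Pi^z_1=\pi^{r-1}_{z(0)},\qquad\Pi^z_{j+1}=\pi^\omega_{z(j)}\circ\Pi^z_j\quad(j\geq1).$$
Note that $\Pi^z_j$ depends only on $z\restriction j$. Let
$$L^z_n=\{s\in[\omega]^r:\min\Pi^z_n(s)\geq n\}.$$
By (i), these sets decrease with $n$, and
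\begin{equation}
\label{eq:earlier}
s\in L^z_n\text{ and }j\leq n\implies\min\Pi^z_j(s)\geq n.
\end{equation}

(a): Let $j$ be least with $z(j)\neq z'(j)$, and let $k=r-1$ if $j=0$ and $k=\omega$ otherwise. If $n>j$ and $s\in L^z_n\cap L^{z'}_n$, then by \eqref{eq:earlier} both $\pi^k_{z(j)}$ and $\pi^k_{z'(j)}$ send $\Pi^z_j(s)$ to sets with minimum at least $n$. By (ii) and Proposition~\ref{prop:levels}(1), this is impossible for large $n$.

(b): Using (iii), we can choose $z(0),z(1),\dots$ so that $\Pi^z_n[W]$ is $\omega$-rich for all $n\geq1$, with at least two choices at each step. This gives at least $\cc$ many $z$, and for each of them $W$ meets every $L^z_n$.

(c): We define $z\in\Lambda$ and systems $S=S_0\supseteq S_1\supseteq\dots$ by recursion. Given $z\restriction j$ and $S_j$, the function $\Pi^z_j\circ f$ takes values in a compact family. Apply Proposition~\ref{prop:levels}(3) to it on $S_j$, with $k=r-1$ if $j=0$ and $k=\omega$ otherwise. We obtain $S_{j+1}$ and $z(j)$ such that, on $S_{j+1}$, this function misses $\cF^k_\delta$ for all $\delta\neq z(j)$.

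Let $S'$ be given by Proposition~\ref{prop:systems}(2). Suppose that $z'\neq z$ and let $j$ be the first place where they differ. By (ii), there is $n>j$ such that $\min\Pi^{z'}_{j+1}(f(s))<n$ eventually on $S'$. By \eqref{eq:earlier}, $f$ is eventually outside $L^{z'}_n$ on $S'$.
\end{proof}

\begin{theorem}
\label{thm:refinement}
Let $(W_i)_{i\in\Gamma}$ be rich subsets of $[\omega]^r$, where $|\Gamma|\leq\cc$. There are pairwise almost disjoint infinite sets $a_i\subseteq W_i$ such that:
\begin{enumerate}
\item the function $s\mapsto\min s$ is finite-to-one on each $a_i$,
\item every function from a system of any type into $[\omega]^r$ with poor range is $\{a_i:i\in\Gamma\}$-tame.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:places}(b), a recursion of length $|\Gamma|$ gives pairwise distinct $\lambda_i\in\Lambda$ such that $W_i$ meets every $L^{\lambda_i}_n$. Pick $s_{i,n}\in W_i\cap L^{\lambda_i}_n$ and put $a_i=\{s_{i,n}:n\in\omega\}$. Since $\min s_{i,n}\geq n$, the sets $a_i$ are infinite and satisfy (1). Since $a_i\subseteq^*L^{\lambda_i}_n$ for all $n$, they are almost disjoint by Lemma~\ref{lem:places}(a).

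For (2), we may assume by Proposition~\ref{prop:systems}(4) that the given function is eventually outside every finite set. If it is eventually outside some $L^{\lambda_i}_n$, then it is eventually outside $a_i$. So Lemma~\ref{lem:places}(c) finishes the proof.
\end{proof}

\section{Products of \texorpdfstring{$\hh$}{h} many \texorpdfstring{$r$}{r}-Ramsey spaces need not be \texorpdfstring{$r$}{r}-Ramsey}
\label{sec:product}

\begin{lemma}
\label{lem:first}
Let $r\geq2$, let $S$ be a system of type $r$ and let $f:S\to[\omega]^r$. Suppose that no subsystem has poor image. Then there are a subsystem with generators $x_n$, finite intervals $I_0<I_1<\dots$ and points $i_n\in I_n$ such that for all $n_1<\dots<n_r$,
$$\min f(x_{n_1}\cup\dots\cup x_{n_r})=i_{n_1}\quad\text{and}\quad\max f(x_{n_1}\cup\dots\cup x_{n_r})\in I_{n_r}.$$
\end{lemma}

\begin{proof}
A family of sets with a common minimum is poor, so Lemma~\ref{lem:blocks} applies. By Ramsey's theorem, we may assume that all values of $f$ meet the same number of intervals $I_n$. If this number were less than $r$, each value would have two consecutive elements in one interval. Then any $g$ with $g(i)=\max I_n$ for $i\in I_n$ would show that the image is poor. So $f(x_{n_1}\cup\dots\cup x_{n_r})$ has exactly one point in each $I_{n_j}$, and we let $i_n$ be the only element of $F_n$.
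\end{proof}

Apply Theorem~\ref{thm:refinement} to the rich sets $[A]^r$ for $A\in\cT$. We obtain sets $a_A\subseteq[A]^r$, and we put
$$\cA^r=\{a_A:A\in\cT\},\qquad\cA^r_\xi=\{a_A:A\in\cT_\xi\}\quad(\xi<\hh).$$
All these are regarded as almost disjoint families on $[\omega]^r$. If $A\subseteq M$, then by Theorem~\ref{thm:refinement}(1) the set $a_A$ meets every tail of $[M]^r$ and, as $r\geq2$, contains none. In other words,
\begin{equation}
\label{eq:split}
\text{if $A\in\cT$ and $A\subseteq M$, then the identity on $[M]^r$ does not decide $a_A$.}
\end{equation}

\begin{theorem}
Let $r\geq2$. Each space $\Phi(\cA^r_\xi)$ is $r$-Ramsey, but $\prod_{\xi<\hh}\Phi(\cA^r_\xi)$ is not. Consequently, $\mu_r=\hh$.
\end{theorem}

\begin{proof}
Fix $\xi<\hh$, a system $S$ of type $r$ and $f:S\to[\omega]^r$. By Lemma~\ref{lem:tame}, it suffices to show that $f$ is $\cA^r_\xi$-tame. If some subsystem has poor image, this follows from Theorem~\ref{thm:refinement}(2). Otherwise apply Lemma~\ref{lem:first}. By the maximality of $\cT_\xi$, we can pass to a subsequence so that all $i_n$ belong to one $A\in\cT_\xi$. Any other $B\in\cT_\xi$ contains only finitely many $i_n$, so $f$ is eventually outside $[B]^r\supseteq a_B$. Thus $f$ is $\cA^r_\xi$-tame.

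Next, consider the function from $[\omega]^r$ into the product which is the identity in each coordinate. Given an infinite $M$, take $\xi<\hh$ and $A\in\cT_\xi$ with $A\subseteq M$. By \eqref{eq:split}, the $\xi$th coordinate does not decide the clopen set $\hat a_A$ on $[M]^r$, so it does not converge. Hence the product is not $r$-Ramsey and $\mu_r\leq\hh$.

The reverse inequality is noted in \cite{KS}, and we recall the argument. Given a function from $[\omega]^r$ into a product of $r$-Ramsey spaces, the sets $M$ such that a fixed coordinate converges on $[M]^r$ form a dense open subset of $([\omega]^\omega,\subseteq^*)$. Fewer than $\hh$ dense open sets have a common element.
\end{proof}

\section{Ramsey spaces need not be Hindman}
\label{sec:RnotH}

The last two sections give the topological counterparts of \cite[Theorems~7.2 and~8.1]{FKK}. We now use all levels of $\cT$ in a single space. The predecessors of a node are handled by the following observation.

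\begin{lemma}
\label{lem:bound}
Suppose we are given fewer than $\hh$ subsets of $[\omega]^2$, on each of which $s\mapsto\min s$ is finite-to-one. Then there is $g\in\omega^\omega$ such that each of them contains only finitely many pairs with a $g$-gap.
\end{lemma}

\begin{proof}
For each given set $a$, choose $h_a\in\omega^\omega$ with $\max s\leq h_a(\min s)$ for all $s\in a$. Since $\hh\leq\bb$, one function $g$ eventually dominates all $h_a$.
\end{proof}

\begin{theorem}
There is a compact Ramsey space which is not Hindman.
\end{theorem}

\begin{proof}
Every infinite subset of $\omega$ contains $\cc$ almost disjoint infinite sets, and hence $\cc$ members of $\cT$. So we can assign to the block sequences $X$ pairwise distinct sets $A_X\in\cT$ such that $A_X$ consists of minima of terms of $X$. Let $x^X_0<x^X_1<\dots$ be those terms of $X$ whose minima are in $A_X$. Write $e(s)=\{\min s,\max s\}$ and
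$$V_X=\{x^X_n\cup x^X_{n+2}\cup x^X_m:n\in\omega,\ m\geq n+3\}.$$
Observe that
\begin{equation}
\label{eq:three}
\begin{gathered}
\text{each member of $V_X$ meets $A_X$ in exactly three points,}\\
\text{and these are not three consecutive elements of $A_X$.}
\end{gathered}
\end{equation}

The map $e$ is one-to-one on $V_X$, and $e[V_X]$ is a rich subset of $[\omega]^2$. Let $a_X\subseteq e[V_X]$ be given by Theorem~\ref{thm:refinement}, and put $c_X=\{s\in V_X:e(s)\in a_X\}$. The sets $c_X$ form an almost disjoint family $\cA$ on $\FIN$. We show that $\Phi(\cA)$ is the required space.

By Theorem~\ref{thm:refinement}(1), the set $c_X$ meets every tail of $\FU(X)$ and contains none. So the identity on $\FIN$ converges on no subsystem, and $\Phi(\cA)$ is not Hindman.

Now let $S$ be a system of type $2$ and $f:S\to\FIN$. By Lemma~\ref{lem:tame}, it remains to show that $f$ is $\cA$-tame. No $c_X$ contains a singleton, so by Ramsey's theorem we may assume that $e\circ f$ takes values in $[\omega]^2$.

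\emph{Case 1. Some subsystem has poor image under $e\circ f$.} Apply Theorem~\ref{thm:refinement}(2). If $e\circ f$ is constant on a subsystem, then $f$ has finite range there, and so it is constant on a further subsystem. Otherwise, on some subsystem $e\circ f$ is eventually outside all but countably many $a_X$, and then $f$ is eventually outside the corresponding $c_X$.

\emph{Case 2. No subsystem has poor image under $e\circ f$.} By Lemma~\ref{lem:first}, we may assume that $\min f(x_u\cup x_v)=i_u$ and $\max f(x_u\cup x_v)\in I_v$ for all $u<v$. By Ramsey's theorem for triples, we may also assume that the truth value of $i_w\in f(x_u\cup x_v)$ is the same for all $u<w<v$. Passing to a subsequence once more, we arrange that $A=\{i_n:n\in\omega\}$ belongs to $\cT$. Since $f(x_u\cup x_v)\cap A\subseteq\{i_u,\dots,i_v\}$, we obtain for all $s$ in the resulting subsystem that
\begin{equation}
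\label{eq:two}
\text{$f(s)\cap A$ has at most two points or consists of consecutive elements of $A$.}
\end{equation}

Let $g$ be given by Lemma~\ref{lem:bound} for the sets $a_X$ such that $A_X$ is a predecessor of $A$. Keeping $A$ fixed, pass to a subsequence with $\min I_v>g(i_u)$ for all $u<v$. On this subsystem $f$ is eventually outside every $c_X$:
\begin{itemize}
\item If $A_X\cap A$ is finite, then eventually $\min f(s)\notin A_X$.
\item If $A_X\subseteq^*A$, then \eqref{eq:two} eventually holds with $A_X$ in place of $A$, so eventually $f(s)\notin V_X$ by \eqref{eq:three}.
\item If $A_X$ is a predecessor of $A$, then eventually $e(f(s))\notin a_X$, because $e(f(s))$ has a $g$-gap and its minimum tends to infinity.\qedhere
\end{itemize}
\end{proof}

\section{Hindman spaces need not be Ramsey}
\label{sec:HnotR}

We return to the family $\cA^2=\{a_A:A\in\cT\}$ defined in Section~\ref{sec:product}.

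\begin{theorem}
The compact space $\Phi(\cA^2)$ is Hindman and is not Ramsey.
\end{theorem}

\begin{proof}
By \eqref{eq:split}, the identity on $[\omega]^2$ converges on no subsystem, so the space is not Ramsey.

Let $S$ be a system of type $\FU$ and $f:S\to[\omega]^2$. By Lemma~\ref{lem:tame}, we need to show that $f$ is $\cA^2$-tame. By Theorem~\ref{thm:refinement}(2), we may assume that no subsystem has poor image. Then Lemma~\ref{lem:blocks} applies, and we pass to a subsequence on which $|F_n|$ is constant. If this constant were $0$ or $2$, every value of $f$ would lie in a single interval $I_n$, and the image would be poor. So $F_n=\{i_n\}$ for all $n$.

Put $y_n=x_{2n}\cup x_{2n+1}$. If $s$ is a finite union of these sets, with first term $y_n$ and last term $y_m$ (possibly $n=m$), then
\begin{equation}
\label{eq:parity}
\min f(s)=i_{2n}\quad\text{and}\quad\max f(s)\in I_{2m+1}.
\end{equation}
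Choose $A\in\cT$ with $A\subseteq\{i_{2n}:n\in\omega\}$, and let $g$ be given by Lemma~\ref{lem:bound} for the sets $a_B$ such that $B$ is a predecessor of $A$. Pick $n_0<m_0<n_1<m_1<\dots$ so that
$$i_{2n_j}\in A\quad\text{and}\quad\min I_{2m_j+1}>g(i_{2n_j})$$
for all $j$. Let $S'$ be the subsystem generated by the sets $y_{n_j}\cup y_{m_j}$. The set $A$ is disjoint from the intervals with odd indices, so by \eqref{eq:parity} every $s\in S'$ satisfies
$$\min f(s)\in A,\qquad\max f(s)\notin A,\qquad\max f(s)>g(\min f(s)).$$
Moreover, $\min f(s)$ eventually exceeds every number. Now take any $B\in\cT$ and recall that $a_B\subseteq[B]^2$. On $S'$ we have the following.
\begin{itemize}
\item If $B\cap A$ is finite, then eventually $\min f(s)\notin B$.
\item If $B\subseteq^*A$, then eventually $\max f(s)\notin B$.
\item If $B$ is a predecessor of $A$, then eventually $f(s)\notin a_B$ by the choice of $g$.
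\end{itemize}
Hence $f$ is eventually outside every member of $\cA^2$ on $S'$, so it is $\cA^2$-tame.
\end{proof}

\end{document}
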